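\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\cSpec}{\mathsf{Spec}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\rm L}}
\newcommand{\kos}{/\!\!/}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
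\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\p}{\mathfrak{p}}

\title[Normal sequences and prime ideal spectra]{Normal sequences and prime ideal spectra for stable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Negron--Pevtsova classification of thick ideals, and of the resulting calculation of Balmer spectra, for bosonized quantum complete intersections, small quantum Borels in type $A$, Drinfeld doubles of height $1$ Borels, and functions on finite group schemes over a perfect field. A normal regular sequence gives a chain of exact sequences of bimodules, and this chain reduces the problem to Hopkins' theorem for a polynomial ring. Neither hypersurface support nor the big stable category is used. We also treat the choices of lattice and parameter for the quantum Borel at which hypersurface support can fail to separate ideals.
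\end{abstract}

\maketitle

\section{Introduction}

Classifications of thick subcategories by support began with the nilpotence theorem in stable homotopy theory \cite{DHS} and with the theorem of Hopkins and Neeman on perfect complexes \cite{Hop,Nee}. Benson, Carlson and Rickard obtained such a classification for finite groups \cite{BCR}, and Balmer showed that results of this kind amount to the calculation of a spectrum of prime ideals \cite{Bal}. In \cite{NP}, Negron and Pevtsova carried out this calculation for the stable categories $\stab(\msf u)$ of four families of Hopf algebras:
\begin{enumerate}
\item[(F1)] Bosonized quantum complete intersections, at a root of unity of odd order $l>1$.
\item[(F2)] Small quantum Borels in type $A$, for any odd order $l>1$ and any lattice $X$ between the root lattice $Q$ and the weight lattice $P$.
\item[(F3)] Drinfeld doubles $\mcl D(B_{(1)})$, where $B$ is a Borel subgroup of a split almost-simple group in any characteristic $p>0$.
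\item[(G)] Function algebras $\msc O(\mcl G)$ of finite group schemes over a perfect field.
\end{enumerate}
We reprove their two main theorems in this generality.

\begin{theoremA}[\ref{thm:qci}, \ref{thm:borel}, \ref{thm:double}]
Let $\msf u$ be of type {\rm (F1)}, {\rm (F2)} or {\rm (F3)}. Then the thick ideals of $\stab(\msf u)$ are classified by cohomological support, which induces a homeomorphism
\[
\Proj\Ext^*_{\msf u}(k,k)\overset{\cong}\longrightarrow\cSpec(\stab(\msf u)).
\]
\end{theoremA}

\begin{theoremA}[\ref{thm:G}]
Let $\msf u=\msc O(\mcl G)$ be of type {\rm (G)}, and let $\pi=\mcl G_{\rm red}$ act on cohomology by conjugation. Then the thick ideals of $\stab(\msf u)$ are classified by the image of cohomological support in the quotient by $\pi$, which induces a homeomorphism
\[
\big(\Proj\Ext^*_{\msf u}(k,k)\big)/\pi\overset{\cong}\longrightarrow\cSpec(\stab(\msf u)).
\]
\end{theoremA}

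The proof in \cite{NP} rests on two companion papers. The first \cite{NP1} compares cohomological and hypersurface support, and studies thick subcategories over noncommutative hypersurfaces. The second \cite{NP2} extends hypersurface support to infinite-dimensional modules and shows that it detects projectivity. One then proves a tensor product formula for such modules and applies Rickard's localization functors. None of these steps is needed below.

\subsection{Why is there a shorter proof?}

Each algebra on the list is governed by a local algebra $R=U/(f_1,\dots,f_c)$, where the $f_j$ are central and the augmentation ideal of $U$ is generated by a normal regular sequence $x_1,\dots,x_n$. Replace $R$ by the Koszul complex on the $f_j$. Killing the $x_i$ turns this dg algebra into an exterior algebra, and we obtain an induction functor $\msf t$ and a restriction functor $\msf r$.

The $x_i$ can be killed one at a time, and each step is a short exact sequence of bimodules. So $\msf{rt}M$ is built from twists of $M$ by automorphisms of $R$. Conversely, $M$ is built from $\msf{rt}M$ because $R$ is finite-dimensional. The problem thereby moves to an exterior algebra, where it is Hopkins' theorem. Finite generation of cohomology comes out of the same argument.

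The twists are trivial for (F3) and (G). For (F1), and for (F2) when $l$ is prime to $[P:X]$, they are conjugations by one-dimensional representations, so they preserve all ideals. For the remaining quantum Borels we remove the twists by a connectedness argument. An extra step is unavoidable there: Example \ref{ex} gives two modules with the same hypersurface support which generate different ideals.

\subsection{Relations with earlier work}

The closest model for our proof is the treatment of commutative artinian complete intersections by Carlson and Iyengar \cite{CI}, which builds on \cite{ABIM}. The plan of passing to an exterior algebra and applying Hopkins' theorem is theirs; see also Liu and Pollitz \cite{LP1,LP2}. Their bridge is the Koszul complex on the maximal ideal of a commutative ring, and Lemma \ref{lem:bridge} is our replacement for it. The second half of that lemma is the familiar ghost lemma \cite{Chr}. The idea of using normal sequences, including the root vectors in type $A$, is taken from the $q$-regular sequences of \cite{NP1}. Koszul dg resolutions of skew complete intersections are used in \cite{FMP}.

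The formal arguments of Sections \ref{sect:supp} and \ref{sect:abstract} are versions of those in \cite{Bal,BKS}, and our admissible subalgebras imitate the categorical center of \cite{NVY2}. Section \ref{sect:untwist} is related to the study of group actions on spectra in \cite{HV} and to the connectedness theorems of \cite{San}, but uses neither.

Some cases of the theorems have other proofs. Connected $\mcl G$ is covered by \cite{Ste,CI}, and quantum elementary abelian groups by \cite{PW}. For large $l$, a classification for quantum Borels in all types is derived in \cite{NVY1} from the results of \cite{BKN} on infinite-dimensional modules; see the discussion in \cite[\S 8.7]{NP}. We do not consider other Dynkin types, or the results of \cite{NP} on central generation.

\subsection{Structure of the paper}

Sections \ref{sect:supp} and \ref{sect:abstract} reduce both theorems to a single implication between supports and ideals. Section \ref{sect:local} contains the main argument. It is applied to (F1)--(F3) in Section \ref{sect:F} and to (G) in Section \ref{sect:G}. Section \ref{sect:untwist} is needed only for quantum Borels with $\gcd(l,[P:X])>1$, and Section \ref{sect:closing} gives the example mentioned above.

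\section{Thick ideals and support for stable categories}\label{sect:supp}

We fix a finite-dimensional Hopf algebra $\msf u$ over a field $k$, and let $\Lambda$ be the direct sum of its simple modules. We write $\thick(S)$ for the thick subcategory generated by $S$. The bounded derived category $\msc D=D^b(\rep\msf u)$ is equal to $\thick(\Lambda)$.

\subsection{Ideals and primes}

The category $\stab(\msf u)$ is the quotient of $\msc D$ by the perfect complexes \cite{Ric}. We therefore identify its thick ideals with the thick two-sided ideals of $\msc D$ which contain the perfect complexes. These are called \emph{ideals} below, and $\langle S\rangle$ is the ideal generated by $S$.

A proper ideal $\msc P$ is \emph{prime} if $\msc I\ot\msc J\subset\msc P$ forces $\msc I\subset\msc P$ or $\msc J\subset\msc P$. The primes form the space $\cSpec(\stab(\msf u))$, in which the sets $\{\msc P:V\notin\msc P\}$ are a basis of closed sets.

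\begin{definition}\label{def:classify}
A support theory with values in a space $Y$ \emph{classifies thick ideals} if the following hold.
\begin{enumerate}
\item[(a)] $\supp(V\ot W)\subset\supp V\cap\supp W$, with equality if $V\ot\Lambda\cong\Lambda\ot V$ or $W\ot\Lambda\cong\Lambda\ot W$ in $\stab(\msf u)$.
\item[(b)] The maps $\msc I\mapsto\bigcup_{V\in\msc I}\supp V$ and $\Theta\mapsto\{V:\supp V\subset\Theta\}$ are inverse bijections between ideals and specialization closed subsets of $Y$. Finitely generated ideals correspond to closed subsets.
\end{enumerate}
\end{definition}

In \cite[\S 4.4]{NP} the equality in (a) is required only for objects which carry a centralizing structure against the simples, so our definition implies the one given there.

\subsection{Cohomological support}

Let $H=\Ext^{\rm ev}_{\msf u}(k,k)$. This is a commutative algebra, and $\Proj H=\Proj\Ext^*_{\msf u}(k,k)$ as spaces. Elements and ideals of graded rings are taken to be homogeneous, and $Z(-)$ denotes a zero locus.

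An element $\zeta\in H$ of degree $d$ gives two commuting natural transformations $\zeta\ot-$ and $-\ot\zeta$ from the identity of $\msc D$ to $\Sigma^d$. We let $H$ act on $\Ext$ groups through the first. We write $V\kos\zeta$ for the cone of $\zeta\ot V:\Sigma^{-d}V\to V$. If $\zeta\ot V=0$, then $V$ is a summand of $V\kos\zeta$.

For any natural transformation $\delta:\mathrm{id}\to\Sigma^d$ which commutes with $\Sigma$, the objects on which $\delta$ is nilpotent form a thick subcategory. Indeed, if $\delta^a$ and $\delta^b$ vanish on the outer terms of a triangle, then $\delta^{a+b}$ vanishes on the middle term.

\begin{definition}
A graded subalgebra $C\subset H$ is \emph{admissible} if
\begin{enumerate}
\item[(C1)] $C$ is finitely generated and $\Ext^*_{\msf u}(\Lambda,\Lambda)$ is a finite $C$-module;
\item[(C2)] $\zeta\ot\Lambda-\Lambda\ot\zeta$ is nilpotent for each $\zeta\in C$.
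\end{enumerate}
In this case all $\Ext^*_{\msf u}(V,W)$ are finite over $C$, and we set
\[
\supp V=\Supp_C\Ext^*_{\msf u}(V,V)\subset\Proj C.
\]
\end{definition}

For $C=H$ this is cohomological support. In general it is the image of cohomological support under the finite map $\Proj H\to\Proj C$.

\begin{lemma}\label{lem:supp}
Let $C$ be admissible.
\begin{enumerate}
\item $\supp V=\Supp_C\Ext^*_{\msf u}(V,\Lambda)=\Supp_C\Ext^*_{\msf u}(\Lambda,V)$. This set is unchanged if $C$ acts by $V\ot-$ instead, and it is empty exactly when $V$ is perfect.
\item $\supp(V\ot W)\subset\supp V\cap\supp W$.
\item $\supp(V\kos\zeta)=Z(\zeta)\cap\supp V$ for $\zeta\in C$. Hence every closed subset of $\Proj C$ is a support.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\supp V$ is cut out by those $\zeta$ for which $\zeta\ot V$ is nilpotent. Since $V\in\thick(\Lambda)$, this happens exactly when a power of $\zeta$ kills $\Ext^*_{\msf u}(V,\Lambda)$, and likewise for $\Ext^*_{\msf u}(\Lambda,V)$. By (C2) the difference of $\zeta\ot-$ and $-\ot\zeta$ is nilpotent on $\thick(\Lambda)=\msc D$. So $\zeta\ot V$ is nilpotent if and only if $V\ot\zeta$ is. Finally, $V$ is perfect exactly when $\Ext^*_{\msf u}(V,\Lambda)$ is finite-dimensional. This proves (1).

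For (2), apply (1) to $(\zeta\ot V)\ot W$ and to $V\ot(W\ot\zeta)$. For (3), the module $\Ext^*_{\msf u}(V\kos\zeta,\Lambda)$ is an extension of the kernel and cokernel of $\zeta$ on $\Ext^*_{\msf u}(V,\Lambda)$, and Nakayama's lemma applies.
\end{proof}

The long exact sequence for $\Ext^*_{\msf u}(-,\Lambda)$ shows that $\supp$ respects shifts, sums and triangles. So the objects supported in a specialization closed set form an ideal.

\section{Classifying thick ideals, in the abstract}\label{sect:abstract}

\begin{proposition}\label{prop:abstract}
Let $C$ be admissible, and suppose that for all $V$ and $W$ in $\msc D$,
\begin{equation}\label{eq:key}
\supp V\subset\supp W\quad\Longrightarrow\quad V\in\langle W\rangle.
\end{equation}
Then $\supp$ classifies thick ideals, and $y\mapsto\msc P_y=\{V:y\notin\supp V\}$ is a homeomorphism $\Proj C\to\cSpec(\stab(\msf u))$.
\end{proposition}

\begin{proof}
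Suppose that $\supp V$ lies in the support of an ideal $\msc I$. It has finitely many generic points, so it lies in $\supp W$ for a single $W\in\msc I$. Then $V\in\msc I$ by \eqref{eq:key}. Since every closed set is a support, Definition \ref{def:classify}(b) follows.

Any $V$ is a summand of $V\ot V^*\ot V$, so $\msc I\cap\msc J=\langle\msc I\ot\msc J\rangle$ for all ideals. As $\msc D=\thick(\Lambda)$, this gives $\langle V\rangle\cap\langle W\rangle=\langle V\ot\Lambda\ot W\rangle$. Therefore
\[
\supp V\cap\supp W=\supp(V\ot\Lambda\ot W).
\]
If $\Lambda$ commutes with $V$ or $W$, the right side lies in $\supp(V\ot W)$. This proves Definition \ref{def:classify}(a).

The primes now correspond to the proper specialization closed sets $\Theta$ such that $\Theta_1\cap\Theta_2\subset\Theta$ forces $\Theta_1\subset\Theta$ or $\Theta_2\subset\Theta$. The set $\Theta_y=\{x:y\notin\overline{x}\}$ has this property, and it corresponds to $\msc P_y$.

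Conversely, let $\Theta$ have this property. The closed sets not contained in $\Theta$ are stable under finite intersection, so by Noetherianity there is a least one. It is irreducible, say with generic point $y$. Then $x\notin\Theta$ exactly when $y\in\overline x$, so $\Theta=\Theta_y$. As $\Theta_y$ determines $y$, the map $y\mapsto\msc P_y$ is bijective. It carries $\supp V$ to $\{\msc P:V\notin\msc P\}$, so it is a homeomorphism.
\end{proof}

\section{A thick subcategory theorem for local algebras}\label{sect:local}

No Hopf structure appears in this section. Let $R$ be a finite-dimensional local algebra with residue field $k$.

\begin{definition}\label{def:normal}
A \emph{normal presentation} of $R$ consists of an algebra $U$, elements $f_1,\dots,f_c$ and $x_1,\dots,x_n$ of $U$, and a group $\Gamma$ of automorphisms of $U$, subject to the following conditions.
\begin{enumerate}
\item[(a)] The $f_j$ are central, are fixed by $\Gamma$, and form a regular sequence with $R=U/(f_1,\dots,f_c)$.
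\item[(b)] The $x_i$ generate the kernel of $U\to R\to k$ as a two-sided ideal.
\item[(c)] Put $U_i=U/(x_1,\dots,x_i)$. Right multiplication by $x_i$ is injective on $U_{i-1}$, and there is $\sigma_i\in\Gamma$ such that $x_ia=\sigma_i(a)x_i$ in $U_{i-1}$ for all $a\in U$.
\end{enumerate}
\end{definition}

The group $\Gamma$ acts on $R$, and hence on $D^b(R)$ by twisting. We write $\Gamma M$ for the set of twists of $M$. Let $A=k[y_1,\dots,y_c]$, with each $y_j$ in degree $2$. Supports over $A$ are taken in the set of all homogeneous primes.

\begin{theorem}\label{thm:local}
A normal presentation determines a graded algebra map $\varphi:A\to\Ext^*_R(k,k)$ such that $\Ext^*_R(M,k)$ is finite over $A$ for each $M$ in $D^b(R)$, and
\[
\Supp_A\Ext^*_R(M,k)\subset\Supp_A\Ext^*_R(N,k)\quad\Longrightarrow\quad M\in\thick(\Gamma N).
\]
\end{theorem}

The proof follows two lemmas.

\subsection{Passing to an exterior algebra}

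Let $\msf E$ be the exterior algebra on generators $e_1,\dots,e_c$ of degree $-1$. Let $\msf K=U\ot\msf E$ be the Koszul dg algebra, with $de_j=f_j$. The group $\Gamma$ acts on $\msf K$, fixing the $e_j$. By (a), the map $\msf K\to R$ is a $\Gamma$-equivariant quasi-isomorphism. So we may identify $D^b(R)$ with the derived category of dg $\msf K$-modules with finite-dimensional cohomology.

The augmentation of $U$ gives a $\Gamma$-invariant map of dg algebras $\msf K\to\msf E$, where $\msf E$ has zero differential. Let $\msf r$ be restriction along this map, and let $\msf t=\msf E\lot_{\msf K}-$ be its left adjoint. Note that $\msf rk=k$.

\begin{lemma}\label{lem:bridge}
For $M$ in $D^b(R)$ we have $\thick(\msf{rt}M)=\thick(\Gamma M)$. In particular, $\msf tM$ has finite-dimensional cohomology.
\end{lemma}

\begin{proof}
Consider the quotient dg algebras $\msf K_i=U_i\ot\msf E$, so that $\msf K_0=\msf K$ and $\msf K_n=\msf E$. For a bimodule $N$, let $N^\sigma$ denote $N$ with its right action taken through $\sigma$. Write $\sigma M=\msf K^\sigma\ot_{\msf K}M$. By (c), right multiplication by $x_i$ gives an exact sequence of dg $\msf K$-bimodules
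\[
0\to\msf K_{i-1}^{\sigma_i}\to\msf K_{i-1}\to\msf K_i\to0,
\]
and hence a triangle
\[
\msf K_{i-1}\lot_{\msf K}\sigma_iM\to\msf K_{i-1}\lot_{\msf K}M\to\msf K_i\lot_{\msf K}M\to.
\]
By induction, $\msf K_i\lot_{\msf K}M\in\thick(\Gamma M)$ for all $M$. At $i=n$ this says $\msf{rt}M\in\thick(\Gamma M)$.

For the converse, note that $\msf E^\sigma=\msf E$, so that $\msf t\sigma M\cong\msf tM$. It therefore suffices to show $M\in\thick(\msf{rt}M)$. Let $\Phi$ be the derived tensor product with the kernel of $\msf K\to\msf E$. We have natural triangles
\[
\Phi N\to N\to\msf{rt}N\to.
\]
By the first part, all $\Phi^iM$ lie in $\thick(\Gamma M)$. So all $\msf{rt}\Phi^iM$ lie in $\thick(\msf{rt}M)$. By the octahedral axiom, so does the cone of the composite $\Phi^sM\to M$, for every $s$. We claim that this composite is zero for large $s$, which makes $M$ a summand of the cone.

Say that $T$ has \emph{order at most $s$} if every composite $\Phi^sN\to N\to\Sigma^jT$ vanishes, for all $N$ and $j$. By adjunction, any map $N\to\Sigma^jk$ factors through $\msf{rt}N$, so $k$ has order at most $1$. Suppose that the outer terms of a triangle $T'\to T\to T''$ have orders at most $s'$ and $s''$. Given $N\to\Sigma^jT$, the composite $\Phi^{s''}N\to\Sigma^jT$ lifts to $\Sigma^jT'$, and so it vanishes on $\Phi^{s'+s''}N$. Thus all objects of $\thick(k)=D^b(R)$ have finite order. Applying this to the identity of $M$ proves the claim.
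\end{proof}

\subsection{Hopkins' theorem for a polynomial ring}

A dg $A$-module is \emph{perfect} if it lies in $\thick(A)$, and its support is the support of its cohomology. Finitely generated graded $A$-modules are perfect, by the syzygy theorem. The next lemma is a special case of \cite[Theorem 3.2]{CI}. It has a quick proof because $A$ is regular.

\begin{lemma}\label{lem:hopkins}
If $M$ and $N$ are perfect dg $A$-modules with $\Supp M\subset\Supp N$, then $M\in\thick(N)$.
\end{lemma}

\begin{proof}
We first show that any perfect $M$ satisfies
\begin{equation}\label{eq:primes}
M\in\thick(A/\p:\p\in\Supp M).
\end{equation}
Choose elements of $A$ which cut out $\Supp M$. As $M$ is perfect, after passing to powers they act as zero on $M$ in the derived category. If $K$ is the Koszul complex on these elements, then $M$ is a summand of $M\ot_AK\in\thick(K)$. Now $K$ is built from its homology modules, and these are filtered by shifts of modules $A/\p$ with $\p\in\Supp M$. This gives \eqref{eq:primes}.

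It remains to show that $A/\p\in\thick(N)$ for $\p\in\Supp N$. By Noetherian induction we may assume this for all primes $\mfk q\supsetneq\p$. The dg $A/\p$-module $N'=N\lot_AA/\p$ lies in $\thick(N)$, because $A/\p$ is perfect.

We claim that $N'$ does not vanish at $\p$. Otherwise $N\lot_AA/\mfk q$ vanishes at $\p$ for all $\mfk q\supset\p$. By \eqref{eq:primes}, so does the product of $N$ with the Koszul complex on generators of $\p$. This contradicts Nakayama's lemma.

Choose cycles in $N'$ whose classes form a basis of its cohomology over the graded fraction field of $A/\p$. They define a map to $N'$ from a nonzero finite sum of shifts of $A/\p$. The cone is perfect and is supported at primes $\mfk q\supsetneq\p$, so it lies in $\thick(N)$ by \eqref{eq:primes} and induction. Hence $A/\p\in\thick(N)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:local}}

We use the standard resolution of $k$ over an exterior algebra \cite[\S 7]{ABIM}, \cite[Proposition 4.2]{CI}. This is a semifree resolution $\msf F\to k$ on which $A$ acts by $\msf E$-linear chain maps, such that $A\to\Hom_{\msf E}(\msf F,\msf F)$ is a quasi-isomorphism.

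Thus $A=\Ext^*_{\msf E}(k,k)$, and $\msf h=\RHom_{\msf E}(-,\msf F)$ is an exact contravariant functor to dg $A$-modules with $\msf hk\cong A$. By d\'evissage, $\msf h$ is fully faithful on $\thick(k)$ and sends it to perfect modules. Note that $\thick(k)$ contains every dg $\msf E$-module with finite-dimensional cohomology.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\varphi:\Ext^*_{\msf E}(k,k)\to\Ext^*_R(k,k)$ be induced by $\msf r$. Adjunction gives isomorphisms of $A$-modules
\[
\Ext^*_R(M,k)\cong\Ext^*_{\msf E}(\msf tM,k)\cong\mathrm H^*(\msf{ht}M).
\]
By Lemma \ref{lem:bridge} the dg module $\msf{ht}M$ is perfect, so this $A$-module is finite. Given the inclusion of supports, Lemma \ref{lem:hopkins} yields $\msf{ht}M\in\thick(\msf{ht}N)$. As $\msf h$ is fully faithful, $\msf tM\in\thick(\msf tN)$. Applying $\msf r$ and Lemma \ref{lem:bridge}, we find
\[
M\in\thick(\msf{rt}M)\subset\thick(\msf{rt}N)=\thick(\Gamma N).\qedhere
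\]
\end{proof}

\section{Thick ideals and spectra for (F1)--(F3)}\label{sect:F}

\subsection{Bosonizations}

The three families have the following common form.
\begin{enumerate}
\item[(B1)] There are a finite abelian group $L$ and an $L$-graded local algebra $R$ such that $\msf u$-modules are $L$-graded $R$-modules. The simples $\lambda\in L$ are one-dimensional, and $-\ot\lambda$ shifts the grading.
\item[(B2)] $R$ has a normal presentation in which $U$ is $L$-graded, $\Gamma$ preserves the grading, the $x_i$ are homogeneous, and the $f_j$ have degree $0$.
\end{enumerate}
We write $\Ad_\lambda=\lambda\ot-\ot\lambda^{-1}$. Condition (C2) for $H$ says that each $\Ad_\lambda$ acts trivially on $H$ modulo nilpotents.

\begin{proposition}\label{prop:boson}
Under {\rm (B1)} and {\rm (B2)}, the algebra $H$ satisfies {\rm (C1)}. If it also satisfies {\rm (C2)}, then $\supp V\subset\supp W$ implies $V\in\langle\Gamma W\rangle$.
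\end{proposition}

\begin{proof}
Forgetting the grading identifies $\Ext^*_{\msf u}(k,k)$ with the $L$-degree $0$ part of $\Ext^*_R(k,k)$. It also gives an $H$-linear identification
\[
\Ext^*_{\msf u}(V,\Lambda)=\bigoplus_{\lambda\in L}\Ext^*_{\msf u}(V,\lambda)=\Ext^*_R(V,k).
\]
The maps $R\leftarrow\msf K\to\msf E$ are $L$-graded, with $\msf E$ in $L$-degree $0$. So $\msf r$ lifts to $L$-graded modules, and $\varphi(A)\subset H$. By Theorem \ref{thm:local}, both $H$ and $\Ext^*_{\msf u}(V,\Lambda)$ are finite over $A$. This proves (C1).

Suppose that $\supp V\subset\supp W$. Adding a projective to $W$, we may assume $W\neq0$. Every element of $H$ which is nilpotent on $\Ext^*_R(W,k)$ is then nilpotent on $\Ext^*_R(V,k)$. In particular this holds for elements of $\varphi(A)$, so Theorem \ref{thm:local} gives $V\in\thick(\Gamma W)$ in $D^b(R)$.

Induction from $R$ to $\msf u$ is exact, and it sends the restriction of a $\msf u$-module $V'$ to $\bigoplus_\lambda V'\ot\lambda$. Applying it gives $V\in\langle\Gamma W\rangle$.
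\end{proof}

For (F1) and (F2) we use coproducts of the form $\Delta(x)=x\ot1+K\ot x$. Passing to the opposite coproduct changes neither the ideals nor, by Lemma \ref{lem:supp}(1), the supports.

\subsection{(F1) Quantum complete intersections}

Let $q\in\mbb C$ have odd order $l>1$. Let $q_{ij}$ be powers of $q$ with $q_{ii}=q$, and $q_{ij}q_{ji}=1$ for $i\neq j$. Set
\[
U=\mbb C\langle x_1,\dots,x_n\rangle/(x_ix_j-q_{ij}x_jx_i)_{i\neq j},\qquad R=U/(x_1^l,\dots,x_n^l).
\]
Then $\msf u=R\rtimes G$, where $G=(\mbb Z/l)^n$ has basis $K_1,\dots,K_n$, with $K_ix_jK_i^{-1}=q_{ij}x_j$ and $\Delta(x_i)=x_i\ot1+K_i\ot x_i$.

\begin{theorem}\label{thm:qci}
For $\msf u$ of type {\rm (F1)}, cohomological support classifies thick ideals, and $\cSpec(\stab(\msf u))\cong\Proj H\cong\mbb P^{n-1}$.
\end{theorem}

\begin{proof}
Take $L=G^\vee$ and $f_i=x_i^l$. Let $\Gamma$ be the group of rescalings of the $x_i$ by $l$-th roots of unity. The monomial basis of $U$ shows that (B1) and (B2) hold. The functor $\Ad_\lambda$ is the twist by $x_i\mapsto\lambda(K_i)x_i$. Every element of $\Gamma$ has this form, so $\langle\Gamma W\rangle=\langle W\rangle$.

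By \cite[Theorem 5.3]{BO}, the algebra $\Ext^*_R(k,k)$ is generated by skew commuting classes of square zero in degree $1$, together with central polynomial variables $z_i$ in degree $2$, where $z_i$ is dual to the relation $x_i^l$. The $z_i$ are $\Gamma$-invariant and have $L$-degree $0$. So $H_{\rm red}=\mbb C[z_1,\dots,z_n]$ and (C2) holds. Propositions \ref{prop:boson} and \ref{prop:abstract} now apply.
\end{proof}

\subsection{(F2) The quantum Borel in type $A$}

Let $q\in\mbb C$ have odd order $l>1$, and let $\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ be the simple roots of type $A_n$. Let $U$ be the algebra on generators $E_1,\dots,E_n$ with the quantum Serre relations. Its root vectors $E_{ij}$, for $1\leq i<j\leq n+1$, are defined by
\[
E_{i,i+1}=E_i,\qquad E_{i,j+1}=E_{ij}E_j-q^{-1}E_jE_{ij}.
\]
We use the following standard facts \cite{Yam,Lus,DCK}. The ordered monomials in the $E_{ij}$ form a basis of $U$. The powers $E_{ij}^l$ are central, and the quotient by them is $R=u_q(\mfk n)$. Finally,
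\begin{equation}\label{eq:comm}
E_aE_{ij}-q^{(\varepsilon_i+\varepsilon_j,\alpha_a)}E_{ij}E_a=
\begin{cases}
E_{i-1,j}&\text{if }a=i-1,\\
-qE_{i,j+1}&\text{if }a=j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Fix a lattice $Q\subset X\subset P$. As in \cite[\S 3.5]{NP}, let $L$ be the quotient of $X$ by the radical of the form $q^{(-,-)}$, where a root of $q$ is chosen to define fractional powers. Let $G=L^\vee$, and write $K_\lambda=q^{(\lambda,-)}\in G$ for $\lambda\in X$. The quantum Borel is $\msf u=R\rtimes G$, where $E_a$ has degree $\alpha_a\in L$ and $\Delta(E_a)=E_a\ot1+K_{\alpha_a}\ot E_a$.

\begin{theorem}\label{thm:borel}
For $\msf u$ of type {\rm (F2)}, cohomological support classifies thick ideals, and $\cSpec(\stab(\msf u))\cong\Proj H$. Moreover, $\supp(V\ot W)=\supp V\cap\supp W$ for all $V$ and $W$.
\end{theorem}

\begin{proof}
Let $\Gamma=P/lP$, with $\mu$ acting by $E_a\mapsto q^{(\mu,\alpha_a)}E_a$. These automorphisms extend to Hopf automorphisms of $\msf u$ which fix $G$. Take for the $f_j$ the powers $E_{ij}^l$. They are fixed by $\Gamma$ and have $L$-degree $0$. They form a regular sequence because $U$ is free over the polynomial ring which they generate.

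List the root vectors as $x_1,x_2,\dots$ in order of decreasing height. By \eqref{eq:comm}, the element $E_{ij}$ is normal modulo its predecessors, with automorphism $-(\varepsilon_i+\varepsilon_j)\in\Gamma$. To see that it is regular, grade $U$ by height, and let $h_i(t)$ be the Hilbert series of $U_i$. If $x_i$ has height $d_i$, then coefficientwise
\[
h_{i-1}(t)\leq h_i(t)/(1-t^{d_i}),
\]
with equality only if right multiplication by $x_i$ is injective on $U_{i-1}$. The last series is $1$, and $h_0=\prod_i(1-t^{d_i})^{-1}$ by the monomial basis. So equality holds at every step. This verifies (B1) and (B2).

For $\lambda\in X$, the functor $\Ad_\lambda$ is the twist by $\lambda\in\Gamma$. This automorphism of $\msf u$ is conjugation by $K_\lambda$, so $\Ad_\lambda$ is isomorphic to the identity and fixes $H$. Hence (C2) holds, and every object commutes with $\Lambda$.

By Proposition \ref{prop:boson}, $\supp V\subset\supp W$ implies $V\in\langle\Gamma W\rangle$. If $l$ is prime to $[P:X]$, then $X\to\Gamma$ is onto, so $\langle\Gamma W\rangle=\langle W\rangle$ and \eqref{eq:key} holds. Otherwise \eqref{eq:key} follows from Theorem \ref{thm:untwist} below. Now apply Proposition \ref{prop:abstract}.
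\end{proof}

\subsection{(F3) The Drinfeld double of $B_{(1)}$}

Write $B=T\ltimes N$, with Lie algebra $\mfk b=\mfk t\oplus\mfk n$, and let $u(-)$ denote restricted enveloping algebras. Then
\[
\msf u=\msc O(B_{(1)})\rtimes u(\mfk b)=R\rtimes u(\mfk t),\qquad\text{where }R=\msc O(B_{(1)})\rtimes u(\mfk n).
\]
The algebra $R$ is local, since $\msc O(B_{(1)})$ and $u(\mfk n)$ are local. A $u(\mfk t)$-module is a vector space graded by the group $L$ of characters of $T$ modulo $p$.

\begin{theorem}\label{thm:double}
For $\msf u$ of type {\rm (F3)}, cohomological support classifies thick ideals, and $\cSpec(\stab(\msf u))\cong\Proj H$. Moreover, $\supp(V\ot W)=\supp V\cap\supp W$ for all $V$ and $W$.
\end{theorem}

\begin{proof}
Both $-\ot\lambda$ and $\lambda\ot-$ shift the grading and leave the $R$-action alone. So (B1) and (C2) hold, and every object commutes with $\Lambda$. It remains to verify (B2) with $\Gamma$ trivial.

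Take $U=\msc O(B)\rtimes U(\mfk n)$. Writing $N$ as a product of root subgroups, we have $\msc O(B)=k[t_i^{\pm1},v_\alpha]$. Let $e_\alpha\in\mfk n$ be the root vectors. For the sequence $x_1,x_2,\dots$ take first the $t_i-1$, then the $v_\alpha$ by increasing height, and then the $e_\alpha$ by decreasing height. These are weight vectors for $T$. Put $f_j=x_j^p$.

The $f_j$ have $L$-degree $0$. They are central, because derivations kill $p$-th powers and $e_\alpha^{[p]}=0$. The algebra $U$ is free over $k[t_i^{\pm p},v_\alpha^p,e_\alpha^p]$, so the $f_j$ form a regular sequence. The quotient is $R$.

Each $x_i$ is central modulo its predecessors. Indeed, the $t_i$ are invariant under conjugation. The equations $t_i=1$ and $v_\beta=0$, for $\beta$ of height less than $h$, define a normal subgroup $N_h$. By Chevalley's commutator formula, $N$ acts trivially on $N_h/N_{h+1}$. So the $v_\alpha$ of height $h$ are $N$-invariant functions on $N_h$. Lastly, $[\mfk n,e_\alpha]$ is spanned by root vectors of greater height.

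Each $x_i$ is also regular modulo its predecessors. The successive quotients are first free modules over the coordinate rings of the remaining variables, and then enveloping algebras of quotients of $\mfk n$. Propositions \ref{prop:boson} and \ref{prop:abstract} now apply.
\end{proof}

\section{Thick ideals and spectra for stable $\Coh(\mcl G)$}\label{sect:G}

Let $\mcl G$ be a finite group scheme over a perfect field $k$, and let $\msf u=\msc O(\mcl G)$. We use two structural facts \cite[\S\S 6.8, 14.4]{Wat}. First, $\pi=\mcl G_{\rm red}$ is an \'etale subgroup and $\mcl G=\mcl G_o\rtimes\pi$, where $\mcl G_o$ is the identity component. Second,
\[
R:=\msc O(\mcl G_o)\cong k[x_1,\dots,x_n]/(x_1^{p^{r_1}},\dots,x_n^{p^{r_n}}),
\]
with $n=0$ in characteristic $0$. This is a normal presentation with $\Gamma$ trivial. We take $C=H^\pi$, the invariants for the conjugation action.

\begin{theorem}\label{thm:G}
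The algebra $H^\pi$ is admissible, and the associated support classifies thick ideals in $\stab(\msf u)$. It induces a homeomorphism
\[
(\Proj H)/\pi=\Proj H^\pi\overset{\cong}\longrightarrow\cSpec(\stab(\msf u)).
\]
\end{theorem}

By Proposition \ref{prop:abstract}, we need only check admissibility and \eqref{eq:key}.

\begin{proof}[Proof when $\pi$ is constant]
The simples are the skyscrapers $\lambda\in\pi$, tensoring with them translates sheaves, and $\Ad_\lambda$ induces the conjugation action on $H$. So (C2) holds for $H^\pi$.

The category $D^b(R)$ is the block of $\msc D$ which contains the unit. Hence $H=\Ext^{\rm ev}_R(k,k)$, and this contains $\varphi(A)$. Each $V$ decomposes as $\bigoplus_\lambda V_\lambda\ot\lambda$ with $V_\lambda\in D^b(R)$. Put $V_o=\bigoplus_\lambda V_\lambda$. Then $\langle V\rangle=\langle V_o\rangle$, and $\Ext^*_{\msf u}(V,\Lambda)=\Ext^*_R(V_o,k)$ as $H$-modules. By Theorem \ref{thm:local}, this module and $H$ are finite over $A$. By Noether's theorem, $H^\pi$ is finitely generated and $H$ is finite over it. This gives (C1).

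Suppose that $\supp V\subset\supp W$, where we may assume $W\neq0$. Put $W'=\bigoplus_\lambda\Ad_\lambda W_o\in\langle W\rangle$. The fibers of $\Proj H\to\Proj H^\pi$ are the $\pi$-orbits, so
\[
\Supp_H\Ext^*_R(V_o,k)\subset\pi\cdot\Supp_H\Ext^*_R(W_o,k)=\Supp_H\Ext^*_R(W',k).
\]
The same inclusion then holds over $A$. Theorem \ref{thm:local} gives $V_o\in\thick(W')$, and so $V\in\langle W\rangle$.
\end{proof}

\begin{proof}[Proof in general]
Choose a finite Galois extension $k'/k$ which splits $\pi$. The formation of $\Lambda$, of $\Ext$ groups and of $H^\pi$ commutes with this base change. So (C1) and (C2) descend from $k'$, and $\supp V_{k'}$ is the preimage of $\supp V$. Thus $\supp V\subset\supp W$ implies $V_{k'}\in\langle W_{k'}\rangle$.

Consider the objects over $k'$ whose restriction of scalars lies in $\langle W\rangle$. They form a thick subcategory which contains $W_{k'}$ and the perfect complexes. It is stable under tensoring with $\Lambda_{k'}$ on either side, so it is an ideal. It therefore contains $V_{k'}$, whose restriction of scalars is a sum of copies of $V$.
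\end{proof}

\section{The quantum Borel at an arbitrary lattice}\label{sect:untwist}

The following general statement completes the proof of Theorem \ref{thm:borel}.

\begin{theorem}\label{thm:untwist}
Suppose that $H$ is admissible, and let a finite group $\Gamma$ act on $\msf u$ by Hopf automorphisms. If $\supp V\subset\supp W$ always implies $V\in\langle\Gamma W\rangle$, then it always implies $V\in\langle W\rangle$.
\end{theorem}

We keep these hypotheses throughout the section. The idea is that a failure at a point $\p\in\Proj H$ would split the objects supported at $\p$ into several blocks, and this is incompatible with the ring $H_\p$ being local.

\subsection{Localizing at a prime}

Let $\msc D_\p$ be the Verdier quotient of $\msc D$ by the ideal $\msc P_\p=\{V:\p\notin\supp V\}$. It is a rigid monoidal category on which the stabilizer $\Gamma_\p$ acts. Its graded morphism spaces are the homogeneous localizations $\Ext^*_{\msf u}(V,W)_\p$. This is the usual central localization of an $H$-linear triangulated category \cite[\S 3]{BIK}.

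\begin{lemma}\label{lem:approx}
Let $N$ be supported in $Z(\p)$. Any map $x:k\to N$ in $\msc D$ factors through an object $M$ supported in $Z(\p)$ such that $\Ext^{\rm ev}_{\msf u}(k,M)\to\Ext^{\rm ev}_{\msf u}(k,N)$ has image $Hx$.
\end{lemma}

\begin{proof}
Consider any map $M\to N$ and any $\zeta\in\p$. After replacing $\zeta$ by a power, we may assume that it kills this map, and that $\ker\zeta^2=\ker\zeta$ on the Noetherian module $\Ext^*_{\msf u}(k,M)$. The map then factors as
\[
M\to M\kos\zeta^2\to M\kos\zeta\to N,
\]
where the middle arrow comes from the map of triangles with components $\zeta$ and $\mathrm{id}_M$.

A class in $\Ext^*_{\msf u}(k,M\kos\zeta^2)$ has boundary in $\ker\zeta^2=\ker\zeta$. So its image in $\Ext^*_{\msf u}(k,M\kos\zeta)$ has boundary zero, and comes from $M$. Thus $M$ and $M\kos\zeta^2$ have the same image in $\Ext^*_{\msf u}(k,N)$. Start with $M=k$, and make this replacement once for each member of a finite generating set of $\p$.
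\end{proof}

\begin{lemma}\label{lem:minimal}
Every nonzero thick ideal $\msc I$ of $\msc D_\p$ contains all objects supported in $Z(\p)$.
\end{lemma}

\begin{proof}
We first note that any nonzero thick ideal of $\msc D_\p$ contains an object $N$ with $\supp N=Z(\p)$ and $\Ext^*_{\msf u}(k,N)_\p\neq0$. To find one, start with a nonzero object, take successive cones on generators of $\p$, and tensor on the right with $\Lambda^*$. Lemma \ref{lem:supp} and adjunction give the two properties.

The lemma follows when $\msc I$ is $\Gamma_\p$-stable. Indeed, by hypothesis every object supported in $Z(\p)$ lies in $\langle\Gamma N\rangle$, and $\gamma N$ vanishes in $\msc D_\p$ unless $\gamma\in\Gamma_\p$.

In general, choose $\msc J\subset\msc I$ minimal among the nonzero intersections of $\Gamma_\p$-translates of $\msc I$. Let $\msc J_1,\dots,\msc J_m$ be the distinct translates of $\msc J$. If $m=1$ we are done, so suppose that $m\geq2$.

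By minimality the $\msc J_i$ meet pairwise in $0$. There are then no nonzero maps between them, since $\Hom(V,W)=\Hom(k,W\ot V^*)$ and ideals are closed under duals. So the summands of the objects $\bigoplus_iM_i$, with $M_i\in\msc J_i$, form a thick ideal. It is $\Gamma_\p$-stable, and hence contains every object supported in $Z(\p)$.

For $i=1,2$ choose $N_i\in\msc J_i$ as in the first paragraph. After shifting, there are maps $x_i:k\to N_i$ which are nonzero in $\msc D_\p$. Apply Lemma \ref{lem:approx} to $x=(x_1,x_2)$, and write the resulting object $M$ as a summand of some $\bigoplus_iM_i$ in $\msc D_\p$. The composite $\bigoplus_iM_i\to M\to N_1\oplus N_2$ has image $H_\p x$ on $\Ext^{\rm ev}_{\msf u}(k,-)_\p$.

The components $M_i\to N_j$ vanish for $i\neq j$. So $H_\p x$ is the direct sum of two submodules, which contain $x_1$ and $x_2$ respectively. But a cyclic module over the graded local ring $H_\p$ is indecomposable. This is a contradiction.
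\end{proof}

\subsection{The proof of Theorem \ref{thm:untwist}}

\begin{proof}
Fix $W$. Suppose that some $V\notin\langle W\rangle$ has $\supp V\subset\supp W$, and choose such a $V$ with minimal support. As $V$ is not perfect, its support has a generic point $\p$.

Each element of $\p$ is nilpotent on $V$ in $\msc D_\p$. So $V$ is a summand, in $\msc D_\p$, of an iterated cone which is supported in $Z(\p)$. Since $W$ is nonzero in $\msc D_\p$, Lemma \ref{lem:minimal} places $V$ in the thick ideal of $\msc D_\p$ generated by $W$. This means that $V$ is built in $\msc D$ from $\langle W\rangle$ and some object $N\in\msc P_\p$.

Choose $s\in H\setminus\p$ which is nilpotent on $N$. Then $s$ is nilpotent on $V$ in the quotient $\msc D/\langle W\rangle$. So $V$ is a summand of $V\kos s^j$ in this quotient, for large $j$. The support of $V\kos s^j$ is strictly smaller than that of $V$, so $V\kos s^j\in\langle W\rangle$ by minimality. Hence $V\in\langle W\rangle$, a contradiction.
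\end{proof}

\section{Closing remarks on hypersurface support}\label{sect:closing}

Twisting by $\Gamma$ fixes the central elements $E_{ij}^l$ which define the hypersurfaces for the quantum Borel. It therefore preserves hypersurface support. The next example shows that it need not preserve ideals.

\begin{example}\label{ex}
Take type $A_2$, with $l=3$ and $X=Q$. Then $L=Q/3P$ has order $3$, and $K_{\alpha_1}=K_{\alpha_2}=:K$. Since $q+q^{-1}=-1$, the Serre relations give $e^3=0$ for $e=E_1-E_2$. As $\Delta(e)=e\ot1+K\ot e$, the elements $e$ and $K$ generate a Taft subalgebra of $\msf u$. The modules which are projective over this Hopf subalgebra form an ideal $\msc I$ in $\stab(\msf u)$.

For $c\in\mbb C$ let $V_c=\mbb C[t]/(t^3)$, with $E_1$ acting by $t$, with $E_2$ acting by $ct$, and with $Kt^i=q^{2i}t^i$. Then $e$ acts by $(1-c)t$, so $V_q\in\msc I$ and $V_1\notin\msc I$. Yet $V_q$ is the twist of $V_1$ by an element of $\Gamma$, so the two modules have the same hypersurface support.
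\end{example}

So two intermediate statements in \cite[\S 8.3]{NP} require a restriction on the pair $(X,l)$: that hypersurface support classifies thick ideals for the quantum Borel, and that the comparison map $\kappa$ from $\Proj H$ to the space of hypersurfaces is injective. This remark concerns the arXiv text, which we have not compared with the journal version. The main theorem of \cite{NP} concerns cohomological support, and by Theorem \ref{thm:borel} it holds for every $X$ and every odd $l>1$.

\end{document}
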